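# Transient electromagnetic sources ring a solitary Kerr black hole with an amplitude inversely proportional to their distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jana, Goswami, Shankaranarayanan and Maharaj proposed that solitary black holes (BHs) can be detected through the ringdown excited by a transient electromagnetic (TEM) source. Their amplitude is for a non-rotating BH and does not depend on the distance $L$ from the source to the BH. We derive the gravitational-wave (GW) signal in each multipole for any subextremal spin, beam pattern and light curve, with a bound on the remainder. The leading term is the soft-graviton factor of the flash times the reflection amplitude of the BH. It falls as $1/L$, obeys a sharp bound, and is present even if the beam misses the BH. The remainder, which includes all captured and trapped light, is $O(L^{-2}\ln L)$. For axisymmetric illumination the leading term vanishes, and we determine the $L^{-2}$ term. For a $10M_\odot$ BH one parsec from the source, the leading strain is almost ten orders of magnitude below the earlier estimate.

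## I. Introduction

The Milky Way is expected to contain about $10^8$ solitary stellar-mass BHs, and one has been identified by astrometric microlensing [1]. Jana et al. [2] suggested that a TEM event, such as a gamma-ray burst, could reveal others by making them ring. For a Schwarzschild BH of mass $M$ at distance $D$ from Earth they obtained, with $G=c=1$,

$$
h=\frac{1}{10\pi}\,\frac{E_\gamma}{2M\omega D}, \tag{1}
$$

where $E_\gamma$ is the energy of the transient and $\omega$ is the ringing frequency. They quote $h=1.5\times10^{-24}$ for $E_\gamma=10^{47}$ erg, $M=10M_\odot$ and $D=100$ pc. The derivation places all of $E_\gamma$ within a few Schwarzschild radii, so the distance $L$ between the source and the BH never enters. Rotating BHs were left open.

Several related problems have been studied. Radiation from a single massless or ultrarelativistic particle falling into a BH has been computed numerically [3,4]. Gravitational modes and tails sourced by Maxwell fields around a BH are treated in Refs. [5,6]. In flat spacetime, an anisotropic flash emits GWs according to the soft-graviton, or memory, formula [7–9], which has been applied to jets [10,11]. An incident GW makes a BH ring [12], and Cardoso, Duque and Khanna showed numerically that a nearby binary can supply this wave [13]. To our knowledge, none of these works controls the combined response to a distant flash, whose light reaches the BH at all impact parameters together with its own gravitational field.

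This work derives that response for a Kerr BH. Theorem 1 replaces Eq. (1) by an asymptotic formula with a remainder bound. The two factors in its leading term are known separately. We prove that their product gives the signal, and that the light striking the BH is subleading. Theorem 2 treats the aligned configuration, in which the leading term vanishes.

We use the reciprocity formula of BH perturbation theory [14–16], which reduces the waveform to integrals along light rays. There are two difficulties. Photons aimed near the BH stay in phase with the ingoing GW over a long distance, and photons near the shadow edge orbit for arbitrarily long times. Appendix B handles both.

## II. The setup

We use Boyer–Lindquist coordinates on Kerr with $|a|<M$. Put

$$
\Delta=r^2-2Mr+a^2,\qquad \frac{dr_*}{dr}=\frac{r^2+a^2}{\Delta},\qquad \varphi_-=u=t-r_*,\qquad \varphi_+=v=t+r_* .
$$

Let $\mathbf n$ be the radial unit vector and $\epsilon=(\hat\theta+i\hat\phi)/\sqrt2$. For $\Lambda=(\ell,m,\sigma)$ with $\sigma=\pm1$, define the orthonormal tensor harmonics

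$$
Y_{ij}=\frac{e^{im\phi}}{\sqrt2}\left[S_{\ell m}(\theta)\,\epsilon_i\epsilon_j+\sigma S_{\ell m}(\pi-\theta)\,\bar\epsilon_i\bar\epsilon_j\right], \tag{2}
$$

where $S_{\ell m}$ is the normalized spheroidal harmonic of spin weight $-2$ and spheroidicity $a\omega$.

The BH reflects an incoming wave $Ye^{-i\omega v}/r$ into $\mathcal R_\Lambda Ye^{-i\omega u}/r$, where [17,18]

$$
\mathcal R_\Lambda=\pm\,\frac{\mathrm{Re}\,\mathcal C\pm12iM\omega}{16\,\omega^4}\,\frac{B^{\rm ref}}{B^{\rm inc}} . \tag{3}
$$

Here $\mathcal C$ is the Teukolsky–Starobinsky constant, and the signs depend on parity and will not matter. The horizon-ingoing radial Teukolsky function behaves at infinity as $B^{\rm inc}r^{-1}e^{-i\omega r_*}+B^{\rm ref}r^3e^{i\omega r_*}$. The quasi-normal mode (QNM) frequencies are the zeros of $B^{\rm inc}$. For $a=0$ and real $\omega$, $|\mathcal R_\Lambda|\le1$.

As in Ref. [2], the process has three phases.

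*Before the pulse*, a pointlike emitter of mass $m_0$ follows a geodesic.

*During the pulse*, which lasts a finite proper time, it emits photons with rest-frame energy $dE=\mathcal P(\tau,\hat k)\,d\tau\,d\Omega\ge0$. Let $U$ be its four-velocity and $K$ the photon momentum normalized by $K\cdot U=-1$. The emitter's momentum $P$ obeys $DP/d\tau=-\oint\mathcal PK\,d\Omega$, so the total stress tensor is conserved. The true and isotropic-equivalent energies are

$$
E_\gamma=\int dE,\qquad E_{\rm iso}=4\pi\int\sup_{\hat k}\mathcal P\,d\tau .
$$

We write $L$ for the smallest radius at which light is emitted.

*After the pulse*, the photons and the emitter follow Kerr geodesics.

The source $T^{ab}$ of the signal is this stress tensor minus that of the same emitter without a flash. It is conserved and vanishes at early times. We work to first order in $T^{ab}$. If $H_{ij}(u,\mathbf n)/D$ is the retarded transverse-traceless (TT) strain, its multipoles are

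$$
Z_\Lambda(\omega)=\int du\,e^{i(\omega+i0)u}\oint\bar Y^{ij}H_{ij}\,d\Omega . \tag{4}
$$

We assume that both emitter world lines, with and without the flash, stay in $r\ge L_0$ and have speed at most $V_0<1$ relative to static observers. The emitter mass enters our estimates only through

$$
\mu_N=m_0\int\left(\frac Mr\right)^N\frac{dt}{M}, \tag{5}
$$

integrated over both world lines. The BH is solitary, so the emitter is unbound. For a flyby at distance of order $L$ and speed $V$, $\mu_N\sim m_0(M/L)^{N-1}/V$, and $N$ can be taken as large as we like.

At each emission event, let $N_\pm=(1,\mp\mathbf n)$ be the radial null vectors in the static frame, so that $N_+$ points at the BH. Let $\delta_\pm=-1/(N_\pm\cdot U)$ be the Doppler factors, and let $\vartheta_\pm$ be the rest-frame angle between $K$ and $N_\pm$. Let $w_\pm$ be the unit vector along the part of $K-(1-\cos\vartheta_\pm)U$ tangent to the sphere. For an emitter at rest, $\delta_\pm=1$ and $w_\pm$ is the direction of the photon's transverse velocity. Define

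$$
\mathcal S^\pm_\Lambda(\omega)=\int\frac{dE}{r}\;\delta_\pm\,(1+\cos\vartheta_\pm)\;\bar Y_{ij}w^i_\pm w^j_\pm\;e^{i\omega\varphi_\pm}, \tag{6}
$$

with every factor evaluated at the emission event.

**Theorem 1.** *Fix $|a|<M$, a multipole $\Lambda$, a compact frequency band $W\subset(0,\infty)$, a speed $V_0<1$ and an integer $N\ge2$. There are constants $L_0$ and $C$, depending only on these data, such that for every transient described above and every $\omega\in W$,*

$$
\boxed{\,Z_\Lambda=-\frac{8\pi}{\omega^2}\left(\mathcal S^-_\Lambda+\mathcal R_\Lambda\,\mathcal S^+_\Lambda\right)+\mathcal E_\Lambda\,} \tag{7}
$$

*with*

$$
|\mathcal E_\Lambda|\le CM\left[E_{\rm iso}\,\frac{M^2}{L^2}\ln\frac LM+\mu_N\right]. \tag{8}
$$

The proof is in Appendices A and B. Four consequences follow.

First, the term $\mathcal S^-$ is radiation leaving the emitter directly. The leading response of the BH is contained in

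$$
Z^{\rm ring}_\Lambda=-\frac{8\pi}{\omega^2}\,\mathcal R_\Lambda\,\mathcal S^+_\Lambda ,
$$

which arrives about $2L$ later. A simple pole of $\mathcal R_\Lambda$ at $\omega_n$, with residue $\varrho_n$, contributes the QNM term $8\pi i\,\varrho_n\,\omega_n^{-2}\,\mathcal S^+_\Lambda(\omega_n)\,e^{-i\omega_nu}$ to the inverse Fourier transform of $Z^{\rm ring}_\Lambda$.

Second, let $y_\Lambda$ be the maximum of $|Y_{ij}w^iw^j|$ over unit tangent vectors of the sphere. Since $1+\cos\vartheta_+\le2$,

$$
|Z^{\rm ring}_\Lambda|\le\frac{16\pi\,y_\Lambda\,|\mathcal R_\Lambda|}{\omega^2}\,\frac{E_\gamma}{L}\,\max\delta_+ . \tag{9}
$$

The constant is optimal. It is approached by a short flash, in the maximizing position and orientation, whose narrow beam just misses the BH.

Third, the beam need not hit the BH. Take an emitter at rest and a uniform cone of half-angle $\theta_j\ll1$ whose axis is at angle $\theta_v\ll1$ from the BH. The beam enters Eq. (6) through $\mathcal G=\langle(1+\cos\vartheta_+)e^{2i\psi}\rangle$, where $\psi$ is the azimuth of $w_+$. On a circle of radius $\theta$ about the beam axis, $e^{2i\psi}$ averages to $\max(0,1-\theta^2/\theta_v^2)$. Hence

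$$
\mathcal G\simeq\theta_v^2/\theta_j^2\quad(\theta_v\le\theta_j),\qquad \mathcal G\simeq2-\theta_j^2/\theta_v^2\quad(\theta_v\ge\theta_j).
$$

The ringdown thus inherits the anti-beaming of jet memory [10,11]. Even inside the beam, the $1/L$ term is present unless the BH is on the axis.

Fourth, an amplitude independent of $L$, as in Eq. (1), requires $E_{\rm iso}/E_\gamma\gtrsim(L/M)^2/\ln(L/M)$. The beam would have to be collimated almost to the angular size of the BH.

When the BH lies on the axis of a symmetric beam, $\mathcal S^\pm=0$, and the signal comes from direct illumination.

**Theorem 2.** *In the setting of Theorem 1, let the emitter move on the spin axis, or on any radial line if $a=0$. Let $\mathcal P=\mathcal L(\tau)\,\Theta(\vartheta_+)$, with $\Theta$ fixed and continuous. Then only $m=0$ about this axis is excited, and for each $\omega\in W$, as $L\to\infty$,*

$$
Z_\Lambda=\mathcal T_\Lambda(\omega)\,\tilde{\mathcal F}(\omega)+o\!\left(E_{\rm iso}M^3/L^2\right)+O(M\mu_N). \tag{10}
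$$

*Here $\tilde{\mathcal F}=\int\delta_+^3\,\mathcal L\,\Theta(0)\,r^{-2}e^{i\omega v}\,d\tau$ is the Fourier transform of the energy flux incident on the BH. The transfer function $\mathcal T_\Lambda$ depends only on the BH and is given by the absolutely convergent integral (C1).*

This is proved in Appendix C. Appendix D evaluates $\mathcal T_\Lambda$ for $a=0$ to lowest order in $M\omega$.

## III. Observational implications

We apply Theorem 1 to the case considered in Ref. [2]: $a=0$, $\ell=2$, and a slow emitter with $\delta_+=1$. We take the band $0.2\le M\omega\le0.6$, which covers the fundamental mode $M\omega=0.3737-0.0890\,i$ by about two half-widths on each side. Write $\omega_1=0.2/M$. There are three steps.

**1. Amplitude leaving the BH.** For any unit tangent vector $w$, the addition theorem gives $\sum_{m,\sigma}|Y_{ij}w^iw^j|^2=(2\ell+1)/8\pi$. The triangle inequality in Eq. (6) then gives

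$$
\sum_{m,\sigma}|Z^{\rm ring}_\Lambda|^2\le\frac{32\pi(2\ell+1)E_\gamma^2}{\omega^4L^2}. \tag{11}
$$

**2. Strain at the detector.** In any direction, the Cauchy–Schwarz inequality applied to each helicity gives $|\tilde H_{ij}|^2\le\frac{2\ell+1}{4\pi}\sum_{m,\sigma}|Z_\Lambda|^2$. The strain due to $Z^{\rm ring}$ therefore satisfies

$$
\left(|\tilde h_+|^2+|\tilde h_\times|^2\right)^{1/2}\le\frac{2(2\ell+1)E_\gamma}{\omega^2LD}. \tag{12}
$$

For $\ell=2$, the band-limited strain obeys, at all times,

$$
h\le\frac{10E_\gamma}{\pi\omega_1LD}\simeq2\times10^{-34}\left(\frac{E_\gamma}{10^{47}\,\rm erg}\right)\left(\frac{M}{10M_\odot}\right)\left(\frac{1\,\rm pc}{L}\right)\left(\frac{100\,\rm pc}{D}\right). \tag{13}
$$

The value in Ref. [2] is $1.5\times10^{-24}$.

**3. Signal-to-noise ratio.** Suppose the one-sided noise spectrum is at least $S_0$ in the band. Then Eq. (12) gives

$$
{\rm SNR}\le\sqrt{\frac{200}{3\pi}}\,\frac{E_\gamma}{LD\sqrt{S_0\,\omega_1^3}}\simeq4.6\times10^{-6}\left(\frac{E_\gamma}{10^{52}\,\rm erg}\right)\left(\frac{1\,\rm pc}{L}\right)\left(\frac{100\,\rm pc}{D}\right). \tag{14}
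$$

The number assumes $M=10M_\odot$ and an optimistic $\sqrt{S_0}=10^{-25}\,{\rm Hz}^{-1/2}$. Even for $10^{52}$ erg at $D=100$ pc, an SNR of 8 requires $L\lesssim0.12$ AU. For a generous density of $10^{-2}$ BHs per pc$^3$, the chance that an unrelated BH lies this close to the transient is below $10^{-20}$.

These bounds allow an instantaneous flash. Slowly varying perturbations excite less ringdown [19], and Eq. (6) quantifies this. For fixed geometry and a single-peaked light curve, one integration by parts replaces $E_\gamma$ by $2\mathcal L_{\rm peak}/\omega_1$, where $\mathcal L_{\rm peak}$ is the peak luminosity. For a one-second flash this is a further factor of about $5\times10^{-4}$.

The results assume linear perturbation theory and geometric optics for the light. They hold multipole by multipole, at real frequencies. Equations (11)–(14) bound the leading term, and we have not computed the constant $C$. Relative to those bounds, the remainder (8) is $C$ times a factor of order $(E_{\rm iso}/E_\gamma)(M/L)\ln(L/M)$ or less. For $E_{\rm iso}/E_\gamma=100$, this factor is about $10^{-9}$ at 1 pc and $10^{-3}$ at 0.12 AU.

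In summary, a TEM source does make a solitary BH ring, and Eq. (7) gives the waveform for every subextremal spin. For a generic beam, the ringing is driven by the GW that accompanies the flash. Its amplitude carries a factor $M/L$, which puts chance encounters far below the reach of planned detectors.

## Appendix A: The reciprocity formula

In Appendices A–C we set $M=1$. All estimates are uniform for $\omega\in W$. At large $r$ we use Cartesian components, with $\mathbf x=r\mathbf n$, and call a quantity *regular* if it is smooth in $(1/r,\mathbf n)$ up to $1/r=0$. The Kerr metric has the form

$$
g=-(1-2/r)\,du\,dv+r^2d\Omega^2+r^{-2}\times(\text{regular}). \tag{A1}
$$

We use the following published results.

- A second-order operator built from the Kinnersley vectors $l^a,m^a$ and their spin coefficients maps each solution $\Psi$ of the $s=-2$ Teukolsky equation to a vacuum perturbation $h[\Psi]$. Its $m_am_b$ component has principal part $-(l\cdot\nabla)^2\Psi$ [15,16].
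- Let $\Psi$ be a horizon-ingoing mode and let $\iota$ be the isometry $(t,\phi)\to(-t,-\phi)$. The outgoing amplitude of the corresponding mode of $\psi_4$ is a source-independent multiple of $\int T^{ab}(\iota^*h[\Psi])_{ab}\,dV$ [14–16].
- $B^{\rm inc}\ne0$ for real $\omega\ne0$ [20,21].

**Lemma 1.** *There is a vacuum perturbation $p\propto e^{i\omega t-im\phi}$ with the following properties.*

*(i) Its components in ingoing Kerr coordinates are bounded near the future horizon.*

*(ii) At large $r$,*

$$
p=\frac1r\sum_\pm e^{i\omega\varphi_\pm}A_\pm,\qquad A_\pm=\alpha_\pm(\mathbf n)+\frac{\beta_\pm(\mathbf n)}{r}+\frac{\text{regular}}{r^2}, \tag{A2}
$$

*where $\alpha_-=\bar Y$ and $\alpha_+=\mathcal R_\Lambda\bar Y$. Each tensor $\beta_\pm(\mathbf n)$ has zero average under rotations about $\mathbf n$.*

*(iii) With the integral understood at $\omega+i0$,*

$$
Z_\Lambda=\frac{8\pi i}{\omega}\int T^{ab}p_{ab}\,dV. \tag{A3}
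$$

*Proof.* Add to $h[\Psi]$ its equatorial mirror image multiplied by $\sigma$. Divide by $4\sqrt2\,\omega^2B^{\rm inc}$ and apply $\iota$. Call the result $p$.

In outgoing Kerr coordinates, $\Psi$ is $(r-r_+)^{2+i\nu}$ times a smooth function, with $\nu$ real. The operator defining $h[\Psi]$ has smooth coefficients there and is of second order. Hence $h[\Psi]$ is bounded, and applying $\iota$ gives (i).

At large $r$, the $B^{\rm inc}$ part of $\Psi$ contributes $r^{-1}e^{i\omega u}$ times a regular tensor with limit $\bar Y$. The $B^{\rm ref}$ part contributes $r^je^{i\omega v}$ times a regular tensor, for some $j\le3$. Each part solves

$$
\Box p_{ab}+2R_{acbd}\,p^{cd}-2\nabla_{(a}X_{b)}=0,\qquad X_b=\nabla^a\left(p_{ab}-\tfrac12g_{ab}\,p^c{}_c\right). \tag{A4}
$$

Let $q=q_\pm=dt\pm dr$, and let $A_0$ be the leading coefficient of the part considered. At order $r^j$, Eq. (A4) says $A_{0\,ab}q^b=\frac12q_a\,{\rm tr}A_0$. So $A_0$ is a TT tensor plus a term $q_{(a}\zeta_{b)}$. A gauge vector proportional to $r^je^{i\omega v}\zeta$, cut off to large $r$, removes the second term.

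By Eq. (A1), $|d\varphi_\pm|^2=O(r^{-2})$. The transverse components of Eq. (A4) at order $r^{j-1}$ then give $(j+1)A_0=0$. We can therefore lower $j$ until $j=-1$. The remaining TT coefficient is $\mathcal R_\Lambda\bar Y$, by the definition of the reflection amplitude.

For either part we now have $\Box p=O(r^{-3})$, so the $r^{-2}$ coefficient of $X$ vanishes. This expresses $\beta_{ab}q^b-\frac12q_a\,{\rm tr}\beta$ linearly and rotation-covariantly through $\alpha$ and its first derivative on the sphere. These have spin weights $\pm2$ and $\pm1,\pm3$ respectively, so they average to zero under rotations about $\mathbf n$. The average of $\beta$ is thus TT plus $q_{(a}\zeta_{b)}$. Its TT part vanishes by rotation invariance, and a gauge vector proportional to $r^{-2}e^{i\omega\varphi_\pm}\zeta$ removes the rest. This proves (ii).

For small ${\rm Im}\,\omega>0$, all these gauge vectors vanish at the future ends of the particle world lines. Since $T^{ab}$ is conserved and vanishes at early times, they do not change $\int T^{ab}p_{ab}\,dV$. This integral is therefore a fixed multiple of $Z_\Lambda$. Green's identity on a large cylinder fixes the multiple:

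$$
-16\pi\int T^{ab}p_{ab}\,dV=\lim_{r\to\infty}\int\left(p^{ij}\partial_rh_{ij}-h^{ij}\partial_rp_{ij}\right)r^2\,dt\,d\Omega=2i\omega Z_\Lambda .\qquad\blacksquare
$$

## Appendix B: Proof of Theorem 1

Consider a photon emitted at radius $r_0\ge L_0$. Normalize its tangent $k$ by $k_t=-1$, and let a dot denote $d/d\lambda$. Put

$$
\xi=k_\theta,\qquad \eta=\frac{k_\phi}{\sin\theta}-a\sin\theta,\qquad b^2=\xi^2+\eta^2 .
$$

The impact parameter $b$ is conserved [22], and

$$
\Sigma^2\dot r^2=\Pi^2-\Delta b^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Pi=r^2+a^2-ak_\phi>0 . \tag{B1}
$$

Let $I=\int p(k,k)\,d\lambda$, taken from emission to the horizon or to infinity. For a vector $P$ in the static frame, put $s_\pm(P)=\alpha_\pm(P,P)/(q_\pm\cdot P)$. We will show that

$$
\left|\,I-\frac{i}{\omega r_0}\sum_\pm s_\pm(k)\,e^{i\omega\varphi_\pm}\Big|_{\lambda=0}\right|\le C\,\frac{1+\lambda_{\rm in}}{1+b^2}, \tag{B2}
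$$

where $\lambda_{\rm in}$ is a dwell time defined in Sec. B.2 and set to zero for large $b$.

### 1. Rays with large impact parameter

Let $b\ge b_0$, with $b_0$ large. Since $\Pi\le r^2+2+b$, Eq. (B1) excludes $5\le r\le b/4$. The ray therefore stays in $r\ge b/4$.

There $d^2(r^2)/d\lambda^2=2+O(1/r)\ge1$. If $\lambda_1$ minimizes $r$, then $r^2\ge b^2/16+(\lambda-\lambda_1)^2/2$, and so

$$
\int\frac{b}{r^2}\,d\lambda\le C. \tag{B3}
$$

Let $\mathbf k$ be the covariant spatial momentum and $\mathbf J=\mathbf x\times\mathbf k$, so that $\big||\mathbf J|-b\big|\le1$. The variables

$$
y=(\mathbf n,\;k_r,\;\mathbf J/b,\;b/r,\;1/b)
$$

range over a compact set. Below, $F$ denotes a smooth function of $y$, independent of the ray, which may change between occurrences. Note that $1/r=(b/r)(1/b)$ and $\mathbf k_\perp=(b/r)F$.

Hamilton's equations for the metric (A1) give $\dot{\mathbf x}=\mathbf k+r^{-1}F$ and $\dot{\mathbf k}=r^{-2}F$. They also give $\dot{\mathbf J}=r^{-2}F$, because the metric is spherically symmetric through order $1/r$. Hence

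$$
\dot y=(b/r^2)\,F. \tag{B4}
$$

By Eq. (B3), every $F$ has uniformly bounded total variation along the ray.

The null condition in the metric (A1) reads

$$
(1-2/r)\,\dot u\,\dot v=(b/r)^2\left(|\mathbf J/b|^2+F/b\right). \tag{B5}
$$

The last bracket is $1+O(1/b)$. Thus $u$ and $v$ increase along the ray, and $1/\dot\varphi_\pm=\dot\varphi_\mp(r/b)^2F$. With Eq. (B4), the operator $\mathcal D_\pm=d/d\varphi_\pm$ acts as

$$
\mathcal D_\pm F=b^{-1}\dot\varphi_\mp F. \tag{B6}
$$

Each integration by parts therefore gains a factor $1/b$, even where the photon is almost in phase with $p$.

Since $\alpha_\pm$ is transverse, $\alpha_\pm(k,k)=(b/r)^2\alpha_{\pm ij}F^{ij}$. Hence

$$
G_\pm:=\frac{A_\pm(k,k)}{r\,\dot\varphi_\pm}=\frac{\dot\varphi_\mp}{b}\left[\frac br\,\alpha_{\pm ij}F^{ij}+\frac Fb\right]. \tag{B7}
$$

Now $I=\sum_\pm\int G_\pm e^{i\omega\varphi_\pm}d\varphi_\pm$. Integrate by parts three times. The function $\mathcal D_\pm^2G_\pm=b^{-3}F$ has size and total variation $O(b^{-3})$, so

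$$
I=\sum_\pm\left[e^{i\omega\varphi_\pm}\left(\frac i\omega G_\pm-\frac1{\omega^2}\mathcal D_\pm G_\pm\right)\right]^{\lambda=0}_{\lambda=\infty}+O(b^{-3}). \tag{B8}
$$

We have $\mathcal D_\pm G_\pm=O(b^{-2})$ everywhere, and $G_\pm=O(b^{-2})$ at infinity, where $b/r=0$.

At emission, let $w$ be the direction of $k_\perp$. Equation (B5) gives

$$
G_\pm=r_0^{-1}\,\dot\varphi_\mp\,\alpha_\pm(w,w)+O(b^{-2}).
$$

In the static frame, $s_\pm(k)=(q_\mp\cdot k)\,\alpha_\pm(w,w)$. Passing from coordinate to static-frame components changes $\dot\varphi_\mp$ by $O(1/r_0)$ and $w$ by $O(1/b)$. Since $r_0\ge b/4$, we get $G_\pm=s_\pm(k)/r_0+O(b^{-2})$. This proves Eq. (B2) for $b\ge b_0$.

### 2. Rays that enter the strong field

Let $b\le b_0$. Choose $R_0$ so that Eq. (A2) holds and $|\dot r|\ge1/2$ for $r\ge R_0$, and take $L_0>R_0$. In that region $p(k,k)=O(r^{-2})$, which has a bounded integral.

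Let $\lambda_{\rm in}$ be the affine time spent in $r_+<r\le R_0$. By Lemma 1(i), Eq. (B2) follows if $k$ is uniformly bounded there in ingoing coordinates. This is clear for $r\ge r_1=r_++\varepsilon$, for any fixed $\varepsilon>0$.

A ray that reaches $r_1$ has $\Pi\ge b\sqrt\Delta$ and $\Pi\ge r^2-b\ge1-b$ there. Hence $\Pi(r_1)\ge c\sqrt\varepsilon$. On $[r_+,r_1]$, $\Pi$ changes by only $O(\varepsilon)$, so $\Pi\ge c\sqrt\varepsilon/2$ for small $\varepsilon$.

On the same interval $2\Pi'/\Pi=O(\varepsilon^{-1/2})<1/\varepsilon\le\Delta'/\Delta$. Thus $\Pi^2/\Delta$ increases inward, and the ray cannot turn. The only potentially singular quantity in the ingoing components of $k$ is then

$$
\frac{\Pi+\Sigma\dot r}{\Delta}=\frac{b^2}{\Pi+\Sigma|\dot r|}\le\frac{b_0^2}{\Pi},
$$

which is bounded. This completes the proof of Eq. (B2).

The dwell time is unbounded, but it is integrable over directions. Label the rays by the values of $(\xi,\eta)$ at emission, and note that $\Pi$ does not depend on $\xi$. Each radius is visited at most twice, and $\int d\xi/\sqrt{A-\Delta\xi^2}=\pi/\sqrt\Delta$ for any $A>0$. Integrating first over $\xi$, where the radicand is positive,

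$$
\int_{b\le b_0}\lambda_{\rm in}\,d\xi\,d\eta\le\int\frac{2(r^2+a^2)\,d\xi\,d\eta\,dr}{\sqrt{\Pi^2-\Delta\eta^2-\Delta\xi^2}}\le4\pi b_0\int_{r_+}^{R_0}\frac{r^2+a^2}{\sqrt\Delta}\,dr<\infty. \tag{B9}
$$

The last step uses $|a|<M$. In particular, permanently trapped rays have measure zero.

On each hemisphere of static-frame directions $\hat k$, the pair $(\xi,\eta)$ is an affine function of $\hat k_\perp$, with Jacobian $r_0^2[1+O(1/r_0)]$. So $d\Omega\le Cr_0^{-2}\,d\xi\,d\eta$ where $|\hat k_r|\ge1/2$, and $b\ge r_0/2$ elsewhere. Aberration changes $d\Omega$ by a factor bounded in terms of $V_0$. Therefore

$$
\oint\frac{1+\lambda_{\rm in}}{1+b^2}\,d\Omega\le C\,\frac{\ln r_0}{r_0^2}. \tag{B10}
$$

### 3. Recoil of the emitter

An emitter world line contributes $\int p(P,P)\,dt/P^t$ to the integral in Eq. (A3). Let $\Xi$ be the $t$-derivative along the geodesic flow, acting on functions of position and momentum. The speed bound gives $\Xi\varphi_\pm\ge c>0$ for large $L_0$. Define

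$$
\mathcal J=\sum_\pm e^{i\omega\varphi_\pm}\sum_{j=0}^{N-2}\left(\frac i\omega\right)^{j+1}\left(\frac{1}{\Xi\varphi_\pm}\,\Xi\right)^{j}\frac{A_\pm(P,P)}{r\,d\varphi_\pm(P)} . \tag{B11}
$$

Each application of $\Xi$ inside the sum gains a factor $1/r$. The sum telescopes under $\Xi$:

$$
\Xi\mathcal J=-\,p(P,P)/P^t+O(m_0r^{-N}).
$$

Along the actual world line, $d\mathcal J=\Xi\mathcal J\,dt+\partial_P\mathcal J\cdot DP$. At $\omega+i0$, $\mathcal J$ vanishes in the far future. Its initial value cancels between the world lines with and without the flash. Their difference therefore contributes

$$
-\int dE\;K\cdot\partial_P\mathcal J+O(\mu_N).
$$

The function $\mathcal J$ is homogeneous of degree one in $P$. So $\partial_P\mathcal J$ is independent of the emitter mass, and

$$
\partial_P\mathcal J=\frac{i}{\omega r}\sum_\pm e^{i\omega\varphi_\pm}\,\partial s_\pm(U)+O(r^{-2}). \tag{B12}
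$$

### 4. Summation

A photon bundle contributes $(-K_t)\,I\,dE$, and $-K_t$ is bounded in terms of $V_0$. By Eqs. (B2), (B10) and (B12),

$$
\int T^{ab}p_{ab}\,dV=\frac i\omega\sum_\pm\int\frac{dE}{r}\,e^{i\omega\varphi_\pm}\left[s_\pm(K)-K\cdot\partial s_\pm(U)\right]+O\!\left(E_{\rm iso}\frac{\ln L}{L^2}+\mu_N\right).
$$

Drop the label $\pm$. Put $\chi=(q\cdot K)/(q\cdot U)=1-\cos\vartheta$ and $\kappa=K-\chi U$. Expanding $\alpha(\kappa,\kappa)$ shows that

$$
s(K)-K\cdot\partial s(U)=\frac{\alpha(\kappa,\kappa)}{q\cdot K}.
$$

Since $q\cdot\kappa=0$, we have $|\kappa_\perp|^2=\kappa\cdot\kappa=\chi(2-\chi)$. Also $q\cdot K=\chi/\delta$. The bracket therefore equals $\delta\,(1+\cos\vartheta)\,\alpha(w,w)$. Equation (A3) now gives Eqs. (7) and (8). $\blacksquare$

## Appendix C: Proof of Theorem 2

Only $m=0$ contributes, by symmetry. Let $I_\infty(b)$ be $\int p(k,k)\,d\lambda$ along the complete ray that leaves past null infinity at $v=0$, parallel to the axis and from the emitter's side. Define

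$$
\mathcal T_\Lambda(\omega)=\frac{16\pi^2i}{\omega}\int_0^\infty I_\infty(b)\,b\,db . \tag{C1}
$$

For $m=0$, $\alpha_\pm$ vanishes to second order on the axis. Also $\beta_\pm=0$ there, because it is rotation invariant and has zero rotational average. Hence $\partial_P\mathcal J=O(r^{-3})$ on the axis, and the recoil is negligible. For the same reason, the terms at $\lambda=0$ in Eq. (B8) are $O(b^{-3})$.

Consider the terms at $\lambda=\infty$. Those with phase $v$ vanish, because $\dot u\to0$. The limit of $G_-$ is proportional to $\beta_-(N_-,N_-)$, which is zero by Lemma 1(ii). By Eq. (B7), the limit of $\mathcal D_-G_-$ is $b^{-2}\bar Y_{ij}F^{ij}+O(b^{-3})$, evaluated at the final value of $y$.

Along the ray, $\mathbf k$ and $\mathbf J$ change by $O(1/b)$. Let $\theta_k$ be the angle at emission between $\mathbf k$ and the inward direction. Then $b=r_0\sin\theta_k\,[1+O(1/r_0)]$, and $\bar Y=O(\sin^2\theta_k)$ in the direction of $\mathbf k$. So for $b\ge b_0$,

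$$
I=r_0^{-2}\,B(\theta_k)\,e^{i\omega u_\infty}+O(b^{-3}), \tag{C2}
$$

where $B$ is a fixed bounded function.

On compact subsets of $0<\theta_k<\pi$, $\dot v$ is bounded below along the ray. Equations (B4) and (B5) then show that $u_\infty-u(0)$ is $b$ times a smooth function of the initial value of $y$. Expanding in $1/b$ about the straight line gives

$$
u_\infty-u(0)=r_0(1+\cos\theta_k)+\psi_1(\theta_k)+O(1/r_0),
$$

with $\psi_1$ smooth. By the Riemann–Lebesgue lemma, the first term of Eq. (C2) integrates against the beam pattern to $o(r_0^{-2})$. This is uniform in the emitter velocity, because the aberrated patterns form a compact family in $L^1$.

The rest of $I$ is bounded by $Cb^{-3}$ for $b\ge b_0$, and by $C(1+\lambda_{\rm in})$ for $b\le b_0$. Since $k_\phi=0$, this bound depends only on $b$. It is integrable against $b\,db$ by Eq. (B9).

For almost every fixed $b$, as $r_0\to\infty$, the product $e^{-i\omega v(0)}I$ tends to $I_\infty(b)$ for inward rays and to zero for outward rays. This holds because $p(k,k)=O(r^{-2})$ at large $r$, and $\dot v=O(r^{-2})$ on the inward leg. It follows that the integral (C1) converges absolutely.

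Directions with $|\cos\theta_k|\le1/2$ contribute $O(r_0^{-3})$ to the rest. For the other inward directions,

$$
r_0^2\,(-K_t)\,d\Omega\;\longrightarrow\;2\pi\,\delta_+^3\,b\,db
$$

at fixed $b$, and in both hemispheres the left side is at most $Cb\,db$. Dominated convergence, integration over $\tau$ and Eq. (A3) give Eq. (10). $\blacksquare$

## Appendix D: Comparison with weak-field theory

**1. The $1/L$ term.** In flat spacetime, a photon of energy $E$ emitted by a source at rest at $(t_0,\mathbf x_0)$ makes $H_{ij}$ jump at $u=t_0-\mathbf n\cdot\mathbf x_0$. The jump is the transverse trace-free part of $4E(1+\cos\vartheta)\,w_iw_j$ [8,10]. Insert this in Eq. (4) and apply stationary phase at $\mathbf n=\pm\hat{\mathbf x}_0$. The result is the leading term of Eq. (7), with the flat reflection law $\mathcal R\,\bar Y(\mathbf n)=-\bar Y(-\mathbf n)$. This checks the sign and normalization.

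**2. The transfer function at low frequency.** We evaluate $\mathcal T_\Lambda$ for $a=0$ in the Born approximation. We do not prove an error bound for this approximation, and no other result depends on it.

Let $\Phi=-M/r$. A plane-fronted beam along $z$ has

$$
T_{ab}=\mathcal F(S)\,\rho\,\nabla_aS\,\nabla_bS,\qquad S=t-z-S_1,\qquad \rho=1+\rho_1 .
$$

The eikonal and transport equations give $\partial_zS_1=-2\Phi$ and $\partial_z\rho_1=-\nabla^2S_1$.

A vacuum perturbation has vanishing linearized scalar curvature, so it pairs to zero with $\nabla_a\nabla_bf-g_{ab}\Box f$. Choose $f=\rho\,\mathcal H(S)$ with $\mathcal H''=\mathcal F$. Up to a pure trace of order $M$, we may then replace $T_{ab}$ by

$$
-\mathcal H'\left(2\nabla_{(a}S\,\nabla_{b)}\rho+\rho\,\nabla_a\nabla_bS\right)-\mathcal H\,\nabla_a\nabla_b\rho .
$$

This is already of order $M$, so it can be paired with the flat wave $\epsilon_i\epsilon_j\,e^{i\omega(t-\mathbf n\cdot\mathbf x)}$.

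Put $c=\cos\theta$ and take spatial Fourier transforms at $\omega(\mathbf n-\hat{\mathbf z})$. The pairing is $\tilde{\mathcal F}\,\epsilon_z^2\,(\rho_1-i\omega S_1+2\Phi)$, where

$$
\epsilon_z^2=\frac{1-c^2}{2},\qquad \Phi=-\frac{2\pi M}{\omega^2(1-c)},\qquad i\omega S_1=\frac{2\Phi}{1-c},\qquad \rho_1=2i\omega S_1 .
$$

Multiplying by 4 gives the strain:

$$
D\,\tilde h_+=-\frac{8\pi M\tilde{\mathcal F}}{\omega^2}\,\frac{(1+c)(2-c)}{1-c},\qquad h_\times=0 . \tag{D1}
$$

The beam itself carries a transverse-trace metric perturbation of amplitude $8\pi\tilde{\mathcal F}/\omega^2$. Relative to this, the modulus of Eq. (D1) tends to the Rutherford amplitude $4M/\theta^2$ at small angles.

Two integrations by parts give $\int_{-1}^1(1+c)^2(2-c)\,P_\ell''(c)\,dc=2\ell(\ell+1)$ for $\ell\ge2$. Projecting Eq. (D1) on the polar harmonic then yields

$$
|\mathcal T_\ell|\simeq\frac{8\pi M}{\omega^2}\sqrt{\frac{8\pi(2\ell+1)\,\ell(\ell+1)}{(\ell-1)(\ell+2)}}\qquad(M\omega\ll1). \tag{D2}
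$$
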